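\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Extremality of the Koebe domain for Brownian exit times\\ via circular symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1979 B.~Davis asked in what sense the Koebe function is the largest normalized univalent function when size is measured by the exit time $\tau$ of Brownian motion from the image. We prove that it maximizes $\EE\,\tau^p$ for every $0<p<1/4$, which is the whole range of positive orders for which its moments are finite, and that it also maximizes $\EE\log\tau$. Its rotations are the only extremals. The same holds for a wider class of functions of $\tau$. The proof applies circular symmetrization to one and to two implicit time steps of the heat equation. The resulting inequalities are tied together by a differential inequality in the step size.
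\end{abstract}

\section*{Introduction}

Let $\cS$ be the class of univalent functions $f$ in the unit disc $\DD$ with $f(0)=0$ and $f'(0)=1$. Our purpose is to establish the inequality
\begin{equation}\label{eq:goal}
\EE\,\tau_{f(\DD)}^{\,p}\le \EE\,\tau_{\cK_{1/4}}^{\,p},\qquad f\in\cS,\quad 0<p<\tfrac14 .
\end{equation}
Here $\tau_\Omega$ is the first exit time from $\Omega$ of a planar Brownian motion $B$ with generator $\frac12\Delta$, started at $0$ unless another point is indicated, and
\[
\cK_d=\CC\setminus(-\infty,-d].
\]
Thus $\cK_{1/4}$ is the image of the Koebe function $z/(1-z)^2$. For $p\ge1/4$ the right-hand side of \eqref{eq:goal} is infinite (see \cite{Burkholder}).

The probability $\PP(\tau_\Omega>t)$ is the temperature at the origin of a plate $\Omega$ that starts at temperature one and whose edge is kept at zero. Davis \cite{Davis} proposed the law of $\tau_\Omega$ as a measure of the size of $\Omega$. He conjectured that the disc has the stochastically smallest exit time among the domains $f(\DD)$, and he asked in what sense the Koebe domain has the largest. McConnell \cite{McConnell} showed that the stochastic ordering fails, but that the disc does minimize every positive moment. Inequality \eqref{eq:goal} is the counterpart of his theorem at the other end of $\cS$.

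Several results point towards \eqref{eq:goal}. By Baernstein's theorem on integral means \cite{Baernstein74}, the Koebe domain maximizes the moments of the exit \emph{position} $|B_\tau|$. These control the moments of $\tau$ up to constants \cite{Burkholder}. Markowsky \cite{Markowsky} compared the mean exit times from the truncated domains $f(r\DD)$, $r<1$. Betsakos, Boudabra and Markowsky \cite{BBM1} showed that the Koebe domain has the \emph{smallest} survival probability for short times. They conjectured that for long times the disc has the smallest and the Koebe domain the largest. The first half was proved in \cite{BBM2}, and the second very recently by Boudabra \cite{Boudabra}, who expressed the leading term of $\PP(\tau_{f(\DD)}>t)$ through the Hayman index of $f$. The time after which this ordering holds depends on $f$, so it compares moments only in the limit $p\uparrow1/4$. As far as we know, \eqref{eq:goal} has remained open.

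We shall work with the following rearrangement. If $h$ is a real function on $\CC\setminus\{0\}$, its \emph{circular symmetrization} $h^\#$ is the function which, on each circle $z=re^{i\theta}$, is equimeasurable with $h$, even in $\theta$ and non-increasing for $0\le\theta\le\pi$. We call $h$ \emph{symmetric decreasing} if $h=h^\#$. The operation preserves continuity, commutes with the addition of radial functions, and satisfies $h^\#(-r)=\min_{|z|=r}h$ for continuous $h$.

The usual comparison theorems for this rearrangement (see \cite{BaernsteinBook}) keep the distance $d=\dist(0,\partial\Omega)$ fixed. For simply connected $\Omega$ one obtains
\[
\PP(\tau_\Omega>t)\le\PP(\tau_{\cK_d}>t),\qquad t>0,
\]
see \cite{BBM1}. This gives \eqref{eq:goal} with an extra factor $(4d)^{2p}$, where $1/4\le d\le1$. In $\cS$, however, it is the conformal radius that is fixed, and passing from $\Omega$ to $\cK_d$ increases it. We therefore have to show that the gain in exit time is at least as large as the gain in conformal radius.

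\section{Main results and plan of the paper}

For $0<p<1/4$ put
\[
C_p=\frac{\Gamma(\frac12-2p)}{8^p\sqrt\pi\;\Gamma(1-p)},
\]
and let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm:main}
Let $f\in\cS$ and $\Omega=f(\DD)$. Then, for every $0<p<1/4$,
\begin{equation}\label{eq:main}
\EE\,\tau_\Omega^{\,p}\le\EE\,\tau_{\cK_{1/4}}^{\,p}=C_p,
\qquad\qquad
\EE\log\tau_\Omega\le\EE\log\tau_{\cK_{1/4}}=\gamma+\log2 .
\end{equation}
Equality holds in either inequality if and only if $f$ is a rotation of the Koebe function. More precisely, with $d=\dist(0,\partial\Omega)$,
\begin{equation}\label{eq:refined}
\EE\,\tau_\Omega^{\,p}\le C_p\,(4d)^{2p}\big(1-2p\log(4d)\big)\le C_p\big(1-2p^2\log^2(4d)\big).
\end{equation}
\end{theorem}

The powers can be replaced by any finite function of the form
\begin{equation}\label{eq:H}\tag{H}
\Phi(t)=\int_0^\infty(1-e^{-st})\,\psi(s)\,\frac{ds}s,\qquad \psi\ge0\text{ non-increasing}.
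\end{equation}
Examples are $t^p$ for $0<p<1$ and $\log(1+ct)$ for $c>0$.

\begin{theorem}\label{thm:Phi}
If $f\in\cS$ and $\Phi$ satisfies \eqref{eq:H}, then
\[
\EE\,\Phi(\tau_{f(\DD)})\le\EE\,\Phi(\tau_{\cK_{1/4}}).
\]
When the right-hand side is finite and positive, equality holds only for rotations of the Koebe function.
\end{theorem}

Both theorems come from an inequality for the Laplace transform
\[
\cE_\Omega(k)=\EE\,e^{-k^2\tau_\Omega/2},\qquad k>0 .
\]
A pointwise comparison is impossible: $\cE_\Omega\ge\cE_{\cK_{1/4}}$ fails for large $k$ already when $\Omega=\DD$. We compare instead the integrals of $(1-\cE_\Omega(k))/k$ over the intervals $(0,\kappa)$.

Section~\ref{sec:unit} does this under the normalization $d=1$. In Section~\ref{sec:green} we introduce the Green function $u_k$ of $k^2-\Delta$, which is a multiple of one implicit Euler step for the heat equation with a point source. Its integral determines $\cE_\Omega(k)$, and its regular part at the pole determines the conformal radius as $k\to0$. In Section~\ref{sec:slit} we construct two explicit families of test functions in the slit plane. In Section~\ref{sec:rearr} we rearrange the equations for one and for two steps. The second step allows us to compare different step sizes. In Section~\ref{sec:ode} we deduce a differential inequality for the regular part, and in Section~\ref{sec:integrate} we integrate it. Section~\ref{sec:proof} returns to the class $\cS$.

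The comparison of Green functions with that of a slit plane by circular symmetrization is due to Baernstein \cite{Baernstein74}. Discretizing one variable and rearranging each equation of the resulting system is also a known technique; see \cite{ALT90} for the time variable and \cite{BDFGM} for a space variable. What is specific to the present problem is the coupling of different step sizes, through \eqref{eq:angular}, \eqref{eq:twostep} and Proposition~\ref{prop:ode}.

\section{Domains at unit distance from the origin}\label{sec:unit}

Throughout this section $\Omega\ni0$ is simply connected, $\dist(0,\partial\Omega)=1$, and $R$ is the conformal radius of $\Omega$ at $0$. We use simple connectivity only through two facts:
\begin{equation}\label{eq:G}\tag{G}
\begin{gathered}
\text{every point of $\partial\Omega$ is regular for the Dirichlet problem,}\\
\text{$\CC\setminus\Omega$ meets every circle $|z|=r$ with $r\ge1$.}
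\end{gathered}
\end{equation}
We write
\[
\Sigma=(-\infty,-1],\qquad \cK=\cK_1=\CC\setminus\Sigma,\qquad L_k=k^2-\Delta,\qquad \cE(k)=\erfc\sqrt k .
\]
We shall see that $\cE=\cE_\cK$. Integrals without limits are taken over $\CC$ with respect to area, and $\langle h,\mu\rangle=\int h\,d\mu$. The section is devoted to the following estimate.

\begin{theorem}\label{thm:unit}
There is a continuous function $\xi\ge0$ on $(0,\infty)$, not identically zero if $R<4$, such that for every $\kappa>0$
\begin{equation}\label{eq:unit}
\int_0^\kappa\big(\cE_\Omega(k)-\cE(k)\big)\frac{dk}k\ \ge\ \big(1-\cE(\kappa)\big)\log\frac4R+\int_0^\kappa\big(\cE(k)-\cE(\kappa)\big)\,\xi(k)\,dk .
\end{equation}
\end{theorem}

\subsection{The time-discrete problems and their Green functions}\label{sec:green}

We refer to \cite{PortStone} for the standard potential theory used here. Let $\tau=\tau_\Omega$, and let $p_\Omega$ be the transition density of Brownian motion killed at time $\tau$, extended by zero. For $k>0$ set
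\[
u_k(z)=\pi\int_0^\infty e^{-k^2t/2}p_\Omega(t,0,z)\,dt,
\qquad
\nu_k=\EE\big[e^{-k^2\tau/2};\,B_\tau\in\cdot\,\big].
\]
In the whole plane the first expression is the Bessel function $K_0(k|z|)$. The strong Markov property and the symmetry of $p_\Omega$ give
\[
u_k(z)=K_0(k|z|)-w_k(z),\qquad w_k(z)=\EE_z\big[e^{-k^2\tau/2}K_0(k|B_\tau|)\big].
\]
Both $u_k$ and $w_k$ lie between $0$ and $K_0(k|z|)$. By \eqref{eq:G}, $w_k$ is bounded and continuous on $\CC$. In the sense of distributions on $\CC$,
\begin{equation}\label{eq:Pk}\tag{P$_k$}
L_ku_k=2\pi\delta_0-2\pi\nu_k,\qquad\text{that is,}\qquad L_kw_k=2\pi\nu_k .
\end{equation}
For $0<j\le k$ the difference $u_j-u_k$ is non-negative and extends continuously to $\CC$. It solves the equation of a second implicit step,
\begin{equation}\label{eq:Pjk}\tag{P$_{j,k}$}
L_j(u_j-u_k)=(k^2-j^2)\,u_k-2\pi(\nu_j-\nu_k),\qquad \nu_j-\nu_k\ge0 .
\end{equation}
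Let $v_k$ be the function $u_k$ of the domain $\cK$, and define
\[
D_k=v_k-u_k^\# .
\]
The singular parts cancel, so $D_k$ is continuous on $\CC$. It decays exponentially, and by \eqref{eq:G} it vanishes on $\Sigma$.

\begin{lemma}\label{lem:identities}
The function $\ell(k)=D_k(0)$ is smooth on $(0,\infty)$, and
\begin{align}
k^2\int D_k&=2\pi\big(\cE_\Omega(k)-\cE_\cK(k)\big),\label{eq:mass}\\
\ell'(k)&=-\frac{2k}\pi\int v_kD_k+\frac k\pi\int D_k^2,\label{eq:derivative}\\
\ell(0+)&=\log(4/R).\label{eq:limit}
\end{align}
\end{lemma}

\begin{proof}
By definition $k^2\int u_k=2\pi(1-\cE_\Omega(k))$, which gives \eqref{eq:mass}. Next,
\[
w_k(0)=\pi\int_0^\infty e^{-k^2t/2}\Big(\frac1{2\pi t}-p_\Omega(t,0,0)\Big)dt,
\qquad
\int u_k^2=\pi^2\int_0^\infty te^{-k^2t/2}p_\Omega(t,0,0)\,dt,
\]
the second identity by the semigroup property. Hence $w_k(0)$ is smooth in $k$ and
\[
\frac d{dk}w_k(0)=-\frac1k+\frac k\pi\int u_k^2 .
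\]
Subtracting the same formula for $\cK$ gives $\ell'=\frac k\pi\int(u_k^2-v_k^2)$. Since $\int u_k^2=\int(v_k-D_k)^2$, this is \eqref{eq:derivative}.

Finally, $L_kw_k=0$ in $\DD$ for both domains. So the mean of $v_k-u_k$ over $|z|=1/2$ equals $\ell(k)I_0(k/2)$. As $k\downarrow0$, the functions $v_k$ and $u_k$ increase to the harmonic Green functions of $\cK$ and $\Omega$. Their means over this circle are $\log8$ and $\log(2R)$, and \eqref{eq:limit} follows.
\end{proof}

\subsection{Test functions in the slit plane}\label{sec:slit}

Let $\cZ$ be the vector space of real functions $Z$ such that
\begin{enumerate}
\item $Z$ is continuous on $\CC\setminus\{0\}$, vanishes on $\Sigma$, and $|Z(z)|\le C\big(1+\log^+(1/|z|)\big)$;
\item the distribution $\Delta Z$ is a Radon measure on $\CC$ whose total variation on discs of radius one is uniformly bounded.
\end{enumerate}
Let $\cZ_+$ be the cone of its symmetric decreasing elements. On $\cK$ we use the coordinates
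\[
z=re^{i\theta},\qquad \sqrt{1+z}=a+ib\quad(a>0),\qquad \rho=|1+z|=a^2+b^2 .
\]
From $\partial_\theta z=iz$ we get
\begin{equation}\label{eq:coordinates}
\partial_\theta a=-\frac b2\Big(1+\frac1\rho\Big),\qquad
\partial_\theta b=\frac a2\Big(1-\frac1\rho\Big),\qquad
\partial_\theta\rho=-\frac{2ab}\rho .
\end{equation}
We also need three functions of $k$:
\begin{equation}\label{eq:qm}
q(k)=-\cE'(k)=\frac{e^{-k}}{\sqrt{\pi k}},\qquad
m(k)=2k\big(q(k)-\cE(k)\big),\qquad
\phi(k)=k+\frac{m(k)}{q(k)} .
\end{equation}
With $e_k(z)=\EE_z\,e^{-k^2\tau_\cK/2}$, our test functions are
\[
X_k=-e^{2k}\,(\partial_kv_k+v_k),\qquad
Z_k=\frac{1-e_k}{k\,q(k)}-e^{2k}v_k .
\]
The coefficients are chosen so that the square root singularities at the tip of $\Sigma$ cancel.

\begin{proposition}\label{prop:slit}
We have $\cE_\cK=\cE$ and $m>0$. The functions $v_k$, $X_k$ and $Z_k$ belong to $\cZ_+$, and
\begin{equation}\label{eq:LXZ}
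L_kX_k=2e^{2k}\,(kv_k-\pi\delta_0),\qquad L_kZ_k=\frac k{q(k)}-2\pi e^{2k}\delta_0\qquad\text{in }\cK .
\end{equation}
In the upper half-plane,
\begin{equation}\label{eq:angular}
-\partial_\theta X_k=b\,e^{-k(\rho-1)},\qquad\qquad -\partial_\theta Z_k\ge b\,e^{-\phi(k)(\rho-1)} .
\end{equation}
\end{proposition}

\begin{proof}
The formulas in the first two steps are classical in half-plane diffraction \cite{Sommerfeld}; see \cite{BMR} for the related hitting distributions. We verify them directly.

\subparagraph{Step 1. The Green function.}
The harmonic Green function of $\cK$ with pole $0$ is
\[
g=\log\left|\frac{1+\sqrt{1+z}}{1-\sqrt{1+z}}\right|,\qquad\text{and}\qquad r\cosh g=1+\rho,\quad r\sinh g=2a .
\]
Let $H(r,s)=e^{-kr\cosh s}$. We claim that
\begin{equation}\label{eq:vk}
v_k=\int_0^gH(r,s)\,ds .
\end{equation}
Call the right-hand side $v$. Since $H_{rr}+H_r/r-k^2H=H_{ss}/r^2$ and $\Delta g=0$, in $\cK\setminus\{0\}$ we have, with $H$ evaluated at $s=g$,
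\[
-L_kv=H_s\big(|\nabla g|^2+r^{-2}\big)+2H_r\,\partial_rg
=-\frac{kH}{r\sinh g}\Big(|\nabla(r\cosh g)|^2-1\Big).
\]
This vanishes because $|\nabla\rho|=1$. Moreover
\[
K_0(kr)-v=\int_g^\infty H(r,s)\,ds=\int_{1+\rho}^\infty\frac{e^{-kt}\,dt}{\sqrt{t^2-r^2}}
\]
is smooth near $0$, bounded and continuous on $\CC$, and equal to $K_0(kr)$ on $\Sigma$. By optional stopping it is the function $w_k$ of $\cK$, and \eqref{eq:vk} follows.

By \eqref{eq:coordinates}, $\partial_\theta g=\partial_\theta\rho/(2a)=-b/\rho$. Hence
\begin{equation}\label{eq:dvk}
-\partial_\theta v_k=\frac b\rho\,e^{-k(1+\rho)},
\end{equation}
which gives the first formula in \eqref{eq:angular}.

\subparagraph{Step 2. The function $e_k$.}
Put $\alpha_\pm=a\pm b$. In these variables the equation $L_ke=0$ reads
\[
(\partial_{\alpha_+}^2+\partial_{\alpha_-}^2)\,e=k^2(\alpha_+^2+\alpha_-^2)\,e .
\]
The functions $e^{k\alpha^2/2}\erfc(\sqrt k\,\alpha)$ and $e^{-k\alpha^2/2}$ satisfy $Y''=(k^2\alpha^2+k)Y$ and $Y''=(k^2\alpha^2-k)Y$ respectively. Therefore
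\[
\tfrac12\Big[e^{2kab}\erfc\big(\sqrt k\,(a+b)\big)+e^{-2kab}\erfc\big(\sqrt k\,(a-b)\big)\Big]
\]
is a solution in $\cK$, and it equals $1$ when $a=0$. It is bounded: a term in the bracket is at most $e^{-k\rho}$ if $a\pm b\ge0$, and at most $2$ otherwise. So it equals $e_k$. Taking $(a,b)=(1,0)$ gives $\cE_\cK=\cE$. Writing out the error functions, we obtain
\begin{equation}\label{eq:ek}
e_k=2\sqrt{\frac k\pi}\;e^{-k\rho}\int_0^\infty e^{-k(s^2+2as)}\cosh(2kbs)\,ds .
\end{equation}

\subparagraph{Step 3. Membership in $\cZ$.}
For $v_k$ this follows from \eqref{eq:Pk}. By \eqref{eq:vk}, $\partial_kv_k$ is continuous away from $0$, vanishes on $\Sigma$, and satisfies $|\partial_kv_k|\le rK_1(kr)\le1/k$. Differentiating \eqref{eq:Pk} for the domain $\cK$ gives
\[
L_k\,\partial_kv_k=-2kv_k-2\pi\,\partial_k\nu_k,
\]
where $\partial_k\nu_k$ is a finite measure on $\Sigma$. Thus $\partial_kv_k\in\cZ$.

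The function $1-e_k$ is non-negative, vanishes on $\Sigma$, and satisfies $L_k(1-e_k)=k^2$ in $\cK$. Hence $1-e_k+k^2|z|^2/4$ is subharmonic in $\CC$, so $\Delta(1-e_k)+k^2$ is a positive measure. Since $e_k$ is bounded, testing with translates of a fixed cut-off function bounds its mass on unit discs uniformly. Thus $X_k,Z_k\in\cZ$, and \eqref{eq:LXZ} holds.

\subparagraph{Step 4. The angular derivative of $Z_k$.}
Let $b>0$ and, for $n=0,1$, set
\[
P_n=\int_0^\infty s^ne^{-k(s^2+2as)}\cosh(2kbs)\,ds,\qquad
Q_n=\int_0^\infty s^ne^{-k(s^2+2as)}\sinh(2kbs)\,ds .
\]
Integrating the $s$-derivatives of the integrands of $P_0$ and $Q_0$ yields
\[
aP_0+P_1=\frac1{2k}+bQ_0,\qquad bP_0-Q_1=aQ_0 .
\]
Together with \eqref{eq:coordinates} this gives
\begin{align*}
e^{k\rho}\,\partial_\theta\big(e^{-k\rho}P_0\big)
&=k(bP_1+aQ_1)+\frac k\rho\Big[b(aP_0+P_1)+a(bP_0-Q_1)\Big]\\
&=\frac b{2\rho}+k\,(Q_0+bP_1+aQ_1).
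\end{align*}
By \eqref{eq:ek} and \eqref{eq:dvk}, the terms in $b/\rho$ cancel in $\partial_\theta Z_k$. Using $\sinh x\ge x$ and $\cosh x\ge1$, we find
\begin{align*}
-\partial_\theta Z_k&=2k\,e^{k(1-\rho)}(Q_0+bP_1+aQ_1)\\
&\ge2kb\,e^{k(1-\rho)}\int_0^\infty s\,(2k+1+2kas)\,e^{-k(s^2+2as)}\,ds .
\end{align*}
The function $(2k+1+x)e^{-x}$ decreases for $x\ge0$, and $a\le\sqrt\rho$. So the inequality persists when $a$ is replaced by $\sqrt\rho$. We then substitute $s=\sqrt\rho\,(\sqrt t-1)$ and write $x=k\rho$:
\begin{align*}
-\partial_\theta Z_k
&\ge b\,e^k\int_1^\infty\Big[(2k+1)\,x\,(1-t^{-1/2})+2x^2\,(t^{1/2}-2+t^{-1/2})\Big]e^{-xt}\,dt\\
&=b\,e^k\int_1^\infty\Big(k\,t^{-3/2}+\tfrac32\,t^{-5/2}\Big)e^{-xt}\,dt\\
&=b\int_1^\infty e^{-kt(\rho-1)}\,d\mu_k(t),\qquad d\mu_k=-d\big(e^{k(1-t)}t^{-3/2}\big).
\end{align*}
In the second line we integrated by parts, once in the first term and twice in the second. The measure $\mu_k$ is a probability measure on $[1,\infty)$. Two more integrations by parts give
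\[
\int_1^\infty kt\,d\mu_k(t)-k=k\int_1^\infty e^{k(1-t)}t^{-3/2}\,dt=2k\Big(1-\frac{\cE(k)}{q(k)}\Big)=\phi(k)-k .
\]
In particular $m>0$, and Jensen's inequality proves the second formula in \eqref{eq:angular}. All three functions are even in $\theta$, so they lie in $\cZ_+$ by \eqref{eq:dvk} and \eqref{eq:angular}.
\end{proof}

\subsection{Rearrangement of \eqref{eq:Pk} and \eqref{eq:Pjk}}\label{sec:rearr}

Define a linear functional on $\cZ$ by
\[
\Lambda_k(Z)=\frac1{2\pi}\langle D_k,L_kZ\rangle .
\]
Since $D_k=0$ on $\Sigma$, only the restriction of $L_kZ$ to $\cK$ matters.

\begin{proposition}\label{prop:rearr}
For every $k>0$,
\begin{align}
\Lambda_k(Z)&\ge0&&\text{for all }Z\in\cZ_+,\label{eq:onestep}\\
\Lambda_k(Z_j)&\le\Lambda_j(Z_j)&&\text{for all }0<j\le k.\label{eq:twostep}
\end{align}
\end{proposition}

We first put the required symmetrization inequality in a suitable form.

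\subsubsection{A weak form of circular symmetrization}

We use two classical inequalities. If $F_1,F_2$ are bounded measurable real functions on the circle and $J$ is bounded and non-decreasing on $[-1,1]$, then
\begin{gather}
\int_{-\pi}^\pi F_1F_2\,d\theta\le\int_{-\pi}^\pi F_1^\#F_2^\#\,d\theta,\label{eq:HL}\\
\int_{-\pi}^\pi\!\int_{-\pi}^\pi F_1(\theta)F_2(t)J(\cos(\theta-t))\,d\theta\,dt
\le\int_{-\pi}^\pi\!\int_{-\pi}^\pi F_1^\#(\theta)F_2^\#(t)J(\cos(\theta-t))\,d\theta\,dt .\label{eq:BT}
\end{gather}
The first is the Hardy--Littlewood inequality. For the second see \cite{BT,BaernsteinBook}.

The next lemma is a dual version of the subharmonicity of Baernstein's star function \cite{Baernstein74}. The method of deriving such statements from a convolution inequality is that of \cite{BT,ALT91}.

\begin{lemma}\label{lem:weak}
Let $h\in C(\CC)$ and $F\in C(\CC\setminus\{0\})$ satisfy $|h|+|F|\le CK_0(c|z|)$ for some $c,C>0$. Assume that
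\[
L_kh=F-\nu\qquad\text{in }\CC,
\]
where $\nu$ is a finite positive measure carried by $\{|z|\ge1\}$. Then
\begin{equation}\label{eq:weak}
\langle h^\#,L_kZ\rangle\le\int F^\#Z\qquad\text{for all }Z\in\cZ_+ .
\end{equation}
If $\nu$ is carried by $\Sigma$, then $\langle h,L_kZ\rangle=\int FZ$ for all $Z\in\cZ$.
\end{lemma}

\begin{proof}
Let $\chi_\ee$ be the uniform probability density on $\{|z|<\ee\}$. Define
\[
\eta(z)=\frac4\pi\Big(\log\frac1{|z|}-\frac{1-|z|^2}2\Big)\mathbf 1_{\DD}(z),\qquad \eta_\ee(z)=\ee^{-2}\eta(z/\ee).
\]
Then $\eta_\ee$ is a radial probability density and $\chi_\ee-\delta_0=\frac{\ee^2}8\Delta\eta_\ee$.

Given $Z\in\cZ_+$, we arrange its values on each circle in the same order as those of $h$. Put $\widetilde Z(re^{i\theta})=Z(re^{i\sigma(r,\theta)})$, where
\[
2\sigma(r,\theta)=\big|\{t\in(-\pi,\pi):h(re^{it})>h(re^{i\theta})\}\big|+\big|\{t\in(-\pi,\theta):h(re^{it})=h(re^{i\theta})\}\big| .
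\]
The function $\sigma$ is Borel. For each $r$, the map $\sigma(r,\cdot)$ sends normalized length on $(-\pi,\pi)$ to normalized length on $(0,\pi)$, and $h(re^{i\theta})=h^\#(re^{i\sigma(r,\theta)})$ for a.e.\ $\theta$ (see \cite{Ryff}). Hence
\[
(\widetilde Z)^\#=Z,\qquad \int h\widetilde Z=\int h^\#Z,\qquad \widetilde Z(z)\ge Z(-|z|).
\]
Apply \eqref{eq:BT} on each pair of circles and integrate over both radii. This gives
\[
\int\widetilde Z\,(\chi_\ee*h)\le\int h^\#\,(\chi_\ee*Z).
\]
Subtracting $\int h\widetilde Z=\int h^\#Z$ and dividing by $\ee^2/8$, we get
\begin{equation}\label{eq:eps}
\int\widetilde Z\;\eta_\ee*(k^2h-F)+\int\widetilde Z\;\eta_\ee*\nu\le\langle\eta_\ee*h^\#,\Delta Z\rangle .
\end{equation}

Let $\ee\to0$. Since $h^\#$ is continuous and decays exponentially, the right-hand side tends to $\langle h^\#,\Delta Z\rangle$. We have $h,F\in L^1\cap L^2$ and $\widetilde Z\in L^2+L^\infty$. So the first integral tends to
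\[
k^2\int h\widetilde Z-\int F\widetilde Z\ \ge\ k^2\int h^\#Z-\int F^\#Z,
\]
where we used \eqref{eq:HL}. The second integral is at least $-\nu(\CC)\max_{1-\ee\le r\le1}|Z(-r)|$, which tends to zero. This proves \eqref{eq:weak}.

For the last statement, note that \eqref{eq:eps} is an identity when $\widetilde Z$ and $h^\#$ are replaced by $Z$ and $h$. In that case $\int Z\;\eta_\ee*\nu\to\langle Z,\nu\rangle=0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:rearr}}

Apply Lemma~\ref{lem:weak} to $h=-w_k$, with $F=0$ and $\nu=2\pi\nu_k$. Doing so for $\Omega$ and for $\cK$ gives, for $Z\in\cZ_+$,
\[
\big\langle u_k^\#-K_0(k|\cdot|),\,L_kZ\big\rangle\le0=\big\langle v_k-K_0(k|\cdot|),\,L_kZ\big\rangle .
\]
This is \eqref{eq:onestep}.

Next apply the lemma to \eqref{eq:Pjk}, with $h=u_j-u_k$ and test function $Z_j$, again in both domains. Subtracting the results, we obtain
\begin{equation}\label{eq:second}
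\big\langle v_j-v_k-h^\#,\,L_jZ_j\big\rangle\ge(k^2-j^2)\int D_kZ_j .
\end{equation}
The continuous functions $v_j-v_k-h^\#$ and $D_j-D_k$ differ in general. However, they have the same integral and the same value at $0$. Both also vanish on $\Sigma$, because $h\ge0$ and, by \eqref{eq:G}, $h$ has a zero on every circle $|z|=r\ge1$.

By \eqref{eq:LXZ}, $L_jZ_j$ is the sum of a constant, a multiple of $\delta_0$ and a measure on $\Sigma$. It therefore takes the same value on these two functions, and \eqref{eq:second} becomes
\[
\langle D_j,L_jZ_j\rangle\ge\langle D_k,L_jZ_j\rangle+(k^2-j^2)\int D_kZ_j=\langle D_k,L_kZ_j\rangle .
\]
This is \eqref{eq:twostep}.\qed

\subsection{A differential inequality in the step size}\label{sec:ode}

Set
\[
y(k)=e^{2k}\ell(k)=e^{2k}\Lambda_k(v_k),\qquad A(k)=\Lambda_k(X_k),\qquad M(k)=\Lambda_k(Z_k).
\]
These functions are non-negative by \eqref{eq:onestep}. From \eqref{eq:LXZ} and Lemma~\ref{lem:identities} we obtain
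\begin{align}
\frac{\cE_\Omega(k)-\cE(k)}k&=q(k)\big(y(k)+M(k)\big),\label{eq:yM}\\
y'(k)&=-2A(k)+\frac k\pi e^{2k}\int D_k^2,\qquad y(0+)=\log\frac4R .\label{eq:yA}
\end{align}
In particular $M$ is continuous. Also $0\le qM\le(1-\cE(k))/k=O(k^{-1/2})$, so $qM$ is integrable near $0$.

If $y$ were non-decreasing, \eqref{eq:yM} would give the main term of \eqref{eq:unit} at once. We show that any decrease of $y$ at $k$ is compensated by the values of $M$ on $(0,k)$. Since $m(k)\sim2\sqrt{k/\pi}$ as $k\to0$, we may define
\[
G(k)=\exp\int_0^k\frac{2\cE(j)}{m(j)}\,dj,\qquad T(k)=\frac1{G(k)}\int_0^kM(j)\,q(j)\,G(j)\,dj .
\]
Then
\begin{equation}\label{eq:T}
T\ge0,\qquad T(0+)=0,\qquad T'=qM-\frac{2\cE\,T}m .
\end{equation}

\begin{proposition}\label{prop:ode}
For every $k>0$ we have $A(k)\le T(k)/m(k)$. Consequently
\begin{equation}\label{eq:xi}
\xi(k):=y'(k)+\frac{2T(k)}{m(k)}\ \ge\ \frac k\pi e^{2k}\int D_k^2 .
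\end{equation}
\end{proposition}

\begin{proof}
Fix $k>0$.

\subparagraph{Step 1. A supporting line.}
Let $j_1,j_2\in(0,k]$ and $\lambda\in[0,1]$ satisfy $\lambda\phi(j_1)+(1-\lambda)\phi(j_2)=k$. By \eqref{eq:angular} and the convexity of the exponential,
\[
\lambda Z_{j_1}+(1-\lambda)Z_{j_2}-X_k\in\cZ_+ .
\]
Using first \eqref{eq:onestep} and then \eqref{eq:twostep}, we find
\[
A(k)\le\lambda\Lambda_k(Z_{j_1})+(1-\lambda)\Lambda_k(Z_{j_2})\le\lambda M(j_1)+(1-\lambda)M(j_2).
\]
Thus $A(k)\le M(j)$ when $\phi(j)=k$, and
\[
\frac{A(k)-M(j_1)}{k-\phi(j_1)}\le\frac{M(j_2)-A(k)}{\phi(j_2)-k}\qquad\text{when }\phi(j_1)<k<\phi(j_2).
\]
Points of both kinds exist in $(0,k]$, because $\phi(0+)=0$ and $\phi(k)>k$. Let $s$ be the supremum of the left-hand side over $j_1$. Then $s$ is finite and
\begin{equation}\label{eq:support}
M(j)\ge A(k)+s\,\big(\phi(j)-k\big)\qquad\text{for all }0<j\le k .
\end{equation}

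\subparagraph{Step 2. Averaging.}
Since $q'=-\big(1+\frac1{2k}\big)q$, the definitions \eqref{eq:qm} give $m'=q-2\cE$. Hence
\[
(mG)'=qG,\qquad (k\,mG)'=(m+kq)\,G=\phi\,qG .
\]
As $m(0+)=0$, it follows that
\[
\int_0^kq(j)G(j)\,dj=m(k)G(k),\qquad \int_0^k\big(\phi(j)-k\big)\,q(j)G(j)\,dj=0 .
\]
Multiply \eqref{eq:support} by $q(j)G(j)$ and integrate over $(0,k)$. The term containing $s$ drops out, and we are left with $T(k)\ge m(k)A(k)$. Inequality \eqref{eq:xi} now follows from \eqref{eq:yA}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unit}}\label{sec:integrate}

The function $\xi$ in \eqref{eq:xi} is continuous and non-negative. If $R<4$, then $D_k(0)>0$ for small $k$ by \eqref{eq:limit}. Since $D_k$ is continuous, $\xi(k)>0$ for those $k$.

Fix $\kappa>0$ and define, for $0<k\le\kappa$,
\[
\Psi(k)=\int_0^k\big(\cE_\Omega(j)-\cE(j)\big)\frac{dj}j+\big(\cE(k)-\cE(\kappa)\big)\,y(k)-T(k).
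\]
By \eqref{eq:yM} and \eqref{eq:T},
\[
\Psi'=\big(\cE-\cE(\kappa)\big)\,y'+\frac{2\cE\,T}m\ \ge\ \big(\cE-\cE(\kappa)\big)\,\xi .
\]
Moreover $\Psi(0+)=(1-\cE(\kappa))\log(4/R)$, and $\Psi(\kappa)$ is at most the left-hand side of \eqref{eq:unit} because $T\ge0$. Integration over $(0,\kappa)$ proves \eqref{eq:unit}.\qed

\section{Proof of the extremal results: Theorems \ref{thm:main} and \ref{thm:Phi}}\label{sec:proof}

Let $f\in\cS$, $\Omega=f(\DD)$, $d=\dist(0,\partial\Omega)$ and $\beta=\log(4d)$. By Koebe's one-quarter theorem $\beta\ge0$, with equality only if $f$ is a rotation of the Koebe function (see \cite{Duren}). For such a rotation $\tau_\Omega$ has the law of $\tau_{\cK_{1/4}}$. The equality statements therefore amount to strict inequality when $\beta>0$.

\paragraph{Step 1. Scaling.}
The domain $\Omega/d$ is at unit distance from the origin and has conformal radius $1/d$. Brownian scaling gives $\cE_\Omega(k)=\cE_{\Omega/d}(kd)$ and $1-\cE_{\cK_d}(k)=\erf\sqrt{kd}$. Theorem~\ref{thm:unit} thus implies
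\begin{equation}\label{eq:scaled}
\int_0^\kappa\big(1-\cE_\Omega(k)\big)\frac{dk}k+\beta\,\erf\sqrt{\kappa d}\ \le\ \int_0^\kappa\erf\sqrt{kd}\;\frac{dk}k,\qquad\kappa>0 .
\end{equation}

\paragraph{Step 2. The functions \eqref{eq:H}.}
Since $\erf$ is increasing,
\[
\int_0^\kappa\Big(\erf\sqrt{kd}-\erf\sqrt{k/4}\Big)\frac{dk}k=\int_{\kappa/4}^{\kappa d}\erf\sqrt k\;\frac{dk}k\le\beta\,\erf\sqrt{\kappa d},
\]
with strict inequality if $\beta>0$. Combine this with \eqref{eq:scaled} and substitute $s=k^2/2$. For every $\sigma>0$ we obtain
\begin{equation}\label{eq:Ein}
\EE\int_0^\sigma\big(1-e^{-s\tau_\Omega}\big)\frac{ds}s\le\EE\int_0^\sigma\big(1-e^{-s\tau_{\cK_{1/4}}}\big)\frac{ds}s,
\end{equation}
again strictly if $\beta>0$. If $\Phi$ is finite and satisfies \eqref{eq:H}, then $\psi(\infty)=0$. So $\psi(s)=\mu((s,\infty))$ a.e.\ for some positive measure $\mu$ on $(0,\infty)$. Integrating \eqref{eq:Ein} against $d\mu(\sigma)$ proves Theorem~\ref{thm:Phi}.

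\paragraph{Step 3. The moments.}
For $0<p<1/4$ we have
\[
t^p=\frac{2^{p+1}p}{\Gamma(1-p)}\int_0^\infty\big(1-e^{-k^2t/2}\big)\frac{dk}{k^{2p+1}},
\qquad
\int_0^\infty\erf\sqrt{kd}\;\frac{dk}{k^{2p+1}}=\frac{d^{2p}\,\Gamma(\frac12-2p)}{2p\sqrt\pi}.
\]
Hence $\EE\,\tau_{\cK_d}^{\,p}=C_p(4d)^{2p}$. Multiply \eqref{eq:scaled} by $2p\,\kappa^{-2p-1}$ and integrate over $\kappa>0$. Tonelli's theorem gives
\[
\EE\,\tau_\Omega^{\,p}+2p\beta\;\EE\,\tau_{\cK_d}^{\,p}\le\EE\,\tau_{\cK_d}^{\,p}.
\]
This is the first inequality in \eqref{eq:refined}. The second is $e^x(1-x)\le1-x^2/2$ for $x=2p\beta\ge0$. The statement on moments in Theorem~\ref{thm:main} follows, with its equality case.

\paragraph{Step 4. The logarithm.}
The variable $\log\tau_\Omega$ is integrable, since $\tau_\Omega$ has a finite positive moment and dominates the exit time from a disc. The same holds for $\cK_d$. By Frullani's formula,
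\[
\log t=2\int_0^\infty\big(e^{-k^2/2}-e^{-k^2t/2}\big)\frac{dk}k,
\]
and for fixed $t$ the integrand has constant sign. We apply Fubini's theorem and let $\kappa\to\infty$ in \eqref{eq:unit} for the domain $\Omega/d$:
\[
\EE\log\tau_{\cK_d}-\EE\log\tau_\Omega=2\int_0^\infty\big(\cE_{\Omega/d}(k)-\cE(k)\big)\frac{dk}k\ge2\beta+2\int_0^\infty\cE(k)\,\xi(k)\,dk .
\]
By scaling, $\EE\log\tau_{\cK_d}=\EE\log\tau_{\cK_{1/4}}+2\beta$. This proves the second inequality in \eqref{eq:main}. It is strict when $\beta>0$, because then $\xi\not\equiv0$. Finally,
\[
\EE\log\tau_{\cK_{1/4}}=\lim_{p\downarrow0}\frac{C_p-1}p=\gamma+\log2,
\]
and the proof is finished.\qed

\section{Consequences, extensions and open questions}

The following statements need no further argument.
\begin{enumerate}
\item \emph{Fractional torsion.} Let $\Omega\ne\CC$ be simply connected, with conformal radius $R_\Omega(z)$ at $z$. The torsion function of the spectral fractional Dirichlet Laplacian is
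\[
(-\Delta_\Omega)^{-p}1\,(z)=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}\,\PP_z(\tau_\Omega>2t)\,dt=\frac{\EE_z\,\tau_\Omega^{\,p}}{2^p\,\Gamma(1+p)} .
\]
After a translation and a dilation, Theorem~\ref{thm:main} gives the sharp pointwise bound
\[
(-\Delta_\Omega)^{-p}1\,(z)\le\frac{\Gamma(\frac12-2p)}{\sqrt\pi\,\Gamma(1-p)\,\Gamma(1+p)}\Big(\frac{R_\Omega(z)}4\Big)^{2p},\qquad0<p<\tfrac14 .
\]

\item \emph{Multiply connected domains.} Section~\ref{sec:unit} applies to every domain satisfying \eqref{eq:G}, with $R$ understood as the inner radius. The inequality $R\le4$ then follows from $\ell\ge0$. So the inequalities of Theorems~\ref{thm:main} and~\ref{thm:Phi} hold for every regular domain of inner radius one at $0$ whose complement meets all circles $|z|=r\ge\dist(0,\partial\Omega)$.
\end{enumerate}

We leave two questions open.
\begin{enumerate}
\item Does Theorem~\ref{thm:Phi} hold whenever $x\mapsto\Phi(e^x)$ is convex and non-decreasing, as Baernstein's theorem does for the exit position? The functions \eqref{eq:H} form a proper subclass of these.

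\item Is the Koebe function extremal for $\EE\,\tau_{f(r\DD)}^{\,p}$ for all $0<r<1$ and $p>0$? The case $p=1$ is in \cite{Markowsky}. Our argument relies on the explicit formulas of Section~\ref{sec:slit}, for which we have no analogue when $r<1$.
\end{enumerate}

\end{document}
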